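# The value of a strategic sensor in LQG control

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sensor observes the state of a linear Gaussian plant and commits to a signaling rule. A controller with a different quadratic cost then best-responds. Sayin, Akyol and Başar computed the best linear rule and asked whether linear rules are optimal among all measurable rules. We show that they are not, and we determine the optimal $n$-stage cost over all measurable rules. It is $nv+O(\log n)$, where $v$ is given by a Riccati equation with one scalar multiplier. A finite algebraic test decides whether linear rules attain $v$. Generically they do not, and then, for stable plants, the logarithm is sharp. If the plant is not stable, $v$ is the cost the sensor would obtain by operating the plant herself. For exponentially unstable plants she can approach this cost without knowing the controller's objective.

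## 1. The problem and previous work

The plant is
$$x_{k+1}=Ax_k+Bu_k+w_k\in\mathbb R^p,\qquad k=1,\dots,n,$$
with independent $x_1\sim N(0,\Sigma_1)$ and $w_k\sim N(0,W)$, where $\Sigma_1,W\succ0$.

The sensor S commits to a Borel *rule* $y_k=\eta_k(x_{1:k},\omega)$, where $\omega$ is an independent random seed. She does not observe the controls. The controller R then chooses a Borel *strategy* $u_k=\gamma_k(y_{1:k})$. Writing $|x|_Q^2=x'Qx$, the costs are
$$J_i=\mathbb E\sum_{k=1}^n\big(|x_{k+1}|^2_{Q_i}+|u_k|^2_{R_i}\big),\qquad Q_i\succeq0,\quad R_i\succ0,\quad i\in\{S,R\}.$$

An *outcome* is a pair $(\eta,\gamma)$ in which $\gamma$ minimizes $J_R$ given $\eta$. Let $V_n$ be the infimum of $J_S$ over outcomes. Let $V_n^{\rm lin}$ be the infimum over outcomes with a *linear* rule $y_k=\sum_{j\le k}L_{kj}x_j+\vartheta_k(\omega)$; memory and added noise are allowed.

All rules constructed below are deterministic and $\mathbb R^p$-valued, as in [1]. Those in Theorems 1 and 2 have an almost surely unique best response, so tie-breaking plays no role.

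**Best previous results.** When the state is uncontrolled, Sayin, Akyol and Başar [1] proved that linear rules are optimal, extending Tamura's static theorem [2]. For a controlled state they computed the best memoryless linear rule. They noted that threats become possible, and wrote that "optimality of linear sender strategies is still an open problem" [1, §6].

The later treatments of the controlled problem known to me optimize within the linear-plus-noise class. These include [3, 4], which allow an unknown controller objective, and [5], which uses an ergodic criterion in continuous time.

**Ideas used here.** Future information is used as a reward in [6–9], where the sender observes the receiver's actions. Promised continuation costs come from repeated moral hazard [10, 11]. The test in Section 7 follows the ideas of Radner [12] and of Satchidanandan and Kumar [13]. Our change-of-measure lower bound is in the spirit of Sugaya and Wolitzky [14], who determine the power order of inefficiency in discounted repeated games. None of these results covers our setting, which combines hidden actions, a hidden controlled state, unbounded costs and no transfers.

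## 2. Results

A component of $u_k$ in $\ker B$ affects neither states nor signals. Every best response therefore takes values in the $R_R$-orthogonal complement of $\ker B$. Restricting controls to that subspace, we may and do assume that **$B$ is injective**.

**Standing assumptions.** The pair $(A,B)$ is stabilizable, and $(A,Q_S)$ and $(A,Q_R)$ are detectable. R's own infinite-horizon LQR gain $K_R$ is nonzero, which means that information has long-run value to him.

"Stable" means spectral radius below one. For a stabilizing gain $K$, put
$$A_K=A-BK,\qquad \Sigma_K=A_K\Sigma_KA_K'+W,\qquad c_i(K)=\operatorname{tr}\big((Q_i+K'R_iK)\Sigma_K\big).$$
R's long-run cost without information is
$$c_0=\sum_{j\ge0}\operatorname{tr}(Q_RA^jWA'^j).$$
By detectability, $c_0$ is finite exactly when $A$ is stable, and then $c_0=c_R(0)$. Since $K_R\neq 0$ is the unique minimizer of $c_R$, we have $c_R(K_R)<c_0$.

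Let $K^\lambda$ be the LQR gain for the weights $(Q_S+\lambda Q_R,\ R_S+\lambda R_R)$. It is continuous in $\lambda\ge0$ and tends to $K_R$ as $\lambda\to\infty$. Define
$$\lambda_*=\min\{\lambda\ge0:\ c_R(K^\lambda)\le c_0\},\qquad K_*=K^{\lambda_*},\qquad v=c_S(K_*).$$
If $\lambda_*>0$, then $c_R(K_*)=c_0$. Since $K^\lambda$ minimizes $c_S+\lambda c_R$,
$$v=\min\{c_S(K):\ K\text{ stabilizing},\ c_R(K)\le c_0\}.$$
In particular, if $A$ is not stable, then $v=c_S(K^0)$ is S's own full-information LQR cost.

For a stabilizing $K$, define $P$ and $G$ by
$$P=Q_R+K'R_RK+A_K'PA_K,\qquad G=B'PA_K-R_RK.$$
Call $K$ **self-enforcing** if
$$GA_K^j\Sigma_KK'=0\qquad(j=0,\dots,p-1).$$
By Cayley–Hamilton, this then holds for all $j\ge0$.

Throughout, $n$ is sufficiently large. The constants $C,\kappa>0$ do not depend on $n$ or on the outcome, and may change from line to line.

**Theorem 1 (value over all measurable rules).**

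1. $nv-C\le V_n\le nv+C\log n$.
2. If $K_*$ is self-enforcing, then $V_n$ and $V_n^{\rm lin}$ both equal $nv+O(1)$.
3. Otherwise $V_n^{\rm lin}\ge n(v+\kappa)$. If in addition $A$ is stable, then $V_n=nv+\Theta(\log n)$.
4. Case 3 is generic. Fix $A,B,W,Q_S,R_S$ with $A$ invertible and $K^0\ne0$. The pairs $(Q_R,R_R)$ for which $K_*$ is self-enforcing lie in a union of two proper linear subspaces.

Theorem 1 follows from a result on which feedback laws a sensor can impose. Define the tracking error
$$\mathcal E=\mathbb E\sum_{k=1}^n|u_k+Kx_k|^2 .$$

**Theorem 2 (implementation).** Let $K$ be stabilizing.

- (a) If $c_R(K)\le c_0$, some rule has a unique best response, for which $\mathcal E=O(\log n)$ and $J_R=nc_R(K)+O(\log n)$.
- (b) If $K$ is self-enforcing, the rule $y_k=Kx_k$ has a unique best response, for which $\mathcal E=O(1)$ and $J_R=nc_R(K)+O(1)$.
- (c) If $K$ is not self-enforcing, every outcome with a linear rule has $\mathcal E\ge\kappa n$.
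- (d) If $K$ is not self-enforcing and $A$ is stable, every outcome has $\mathcal E\ge\kappa\log n$.

**Theorem 3 (unknown objective).** Suppose $B$ is injective and the spectral radius $\rho(A)$ exceeds $1$. There are rules, not depending on $(Q_R,R_R)$, with the following property. For every $(Q_R,R_R)$ satisfying the standing assumptions, and every strategy within $1$ of R's optimal cost,
$$J_S\le nc_S(K^0)+O\big(n^{3/4}\sqrt{\log n}\big).$$
The implied constant may depend on $(Q_R,R_R)$.

**Linear rules can lose an arbitrarily large factor.** Take $A=B=W=Q_S=R_S=Q_R=1$ and $R_R=s(s-1)$ with $s>1$. Under any linear rule, R plays the certainty-equivalent control, whose gains lie in $[0,1/s]$. Hence $\mathbb Ex_{k+1}^2\ge(1-1/s)^2\,\mathbb Ex_k^2+1$, and so $\liminf V_n^{\rm lin}/n\ge s/2$. By Theorem 1, $V_n/n\to(1+\sqrt5)/2$ for every $s$.

Section 8 shows that linear rules already fail for $n=2$.

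## 3. Preliminaries

Write $m_k=n+1-k$, and let $\mathbb E_k$ denote expectation given $(\omega,x_{1:k})$. We only need strategies with $J_R<\infty$, and these have square-integrable controls and states. The identities below are stated for R's weights and hold equally for other weights.

**Completion of squares.** Put $P_{n+1}=Q_R$ and
$$H_k=R_R+B'P_{k+1}B,\qquad K_k=H_k^{-1}B'P_{k+1}A,\qquad P_k=Q_R+A'P_{k+1}A-K_k'H_kK_k .$$
Then
$$|x|^2_{Q_R}+|u|^2_{R_R}+|Ax+Bu|^2_{P_{k+1}}=|x|^2_{P_k}+|u+K_kx|^2_{H_k}.\tag{1}$$
Consequently
$$J_R=J^*+\mathbb E\sum_k|u_k+K_kx_k|^2_{H_k},\qquad J^*=\operatorname{tr}((P_1-Q_R)\Sigma_1)+\sum_k\operatorname{tr}(P_{k+1}W).\tag{2}$$
We use the following standard fact (see [15, Ch. 4] for the dual filtering form). Under stabilizability and detectability, $P_k$ increases to the stabilizing Riccati solution as $n-k\to\infty$. The convergence of $P_k$ and $K_k$ is geometric, because the derivative of the Riccati map at that solution is stable.

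**Expansion around a fixed gain.** Fix a stabilizing $K$, and write
$$c=c_R(K)=\operatorname{tr}(PW),\qquad H=R_R+B'PB,\qquad g(x,\delta)=2\delta'Gx+|\delta|_H^2 .$$
We have $P\succeq P_k\succeq Q_R$. For $u=-Kx+\delta$,
$$|x|^2_{Q_R}+|u|^2_{R_R}+|Ax+Bu|^2_P=|x|_P^2+g(x,\delta).\tag{3}$$
Put $\delta_k=u_k+Kx_k$. For any stopping time $\sigma\le n+1$, summing (3) gives
$$\mathbb E\sum_{k<\sigma}\big(|x_k|^2_{Q_R}+|u_k|^2_{R_R}\big)+\mathbb E|x_\sigma|_P^2=\mathbb E|x_1|_P^2+c\,\mathbb E(\sigma-1)+\mathbb E\sum_{k<\sigma}g(x_k,\delta_k).\tag{4}$$
In particular,
$$J_R=cn+\mathbb E|x_1|^2_{P-Q_R}-\mathbb E|x_{n+1}|^2_{P-Q_R}+\mathbb E\sum_kg(x_k,\delta_k).\tag{5}$$

**Detectability.** Choose $Y$ with $A-YQ_R^{1/2}$ stable, and write
$$x_{j+1}=(A-YQ_R^{1/2})x_j+YQ_R^{1/2}x_j+Bu_j+w_j .$$
This gives, on every path and for every $k$,
$$\sum_{j=k}^{n+1}|x_j|^2+\sum_{j=k}^n|u_j|^2\le C|x_k|^2+C\sum_{j=k}^n\big(|x_j|^2_{Q_R}+|u_j|^2_{R_R}+|w_j|^2\big).\tag{6}$$

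## 4. Proof of Theorem 2(a)

If $G=0$, part (b) applies; it is proved independently in Section 5. So assume $G\ne0$. Then $K\ne K_R$, and $\mu:=c-c_R(K_R)>0$.

The sensor reveals the state, requests a control, and keeps an account of how much excess cost R still owes her. She finally settles this debt by a lottery over a blackout. We first show that such a rule makes obedience exactly optimal. We then choose requests that keep the debt collectable until almost the end.

### 4.1 A bounded score and a deterministic lottery

Let $B^\dagger=(B'B)^{-1}B'$ and $\Omega=B^\dagger WB^{\dagger\prime}\succ0$. Fix $\nu>0$ with $R_R\succeq\nu I$.

**Lemma 1.** Let $e\sim N(0,\Omega)$.

(i) There is a continuous function $\psi$ such that, for all $h,y,d$,
$$|\psi(h,y)|\le C\min(1+|h|^2,\ |h||y|),\qquad |\mathbb E\psi(h,e+d)-h'd|\le\tfrac\nu2|d|^2.$$

(ii) For each $\Phi\ge0$ there is a jointly Borel family of sets $\mathcal S_\Phi(D)$, $0\le D\le\Phi$, such that, for all $d$,
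$$|\Phi\,\mathbb P(e+d\in\mathcal S_\Phi(D))-D|\le\tfrac\nu2|d|^2.$$

*Proof.* (i) Put $r=1+|h|^2/\nu$ and
$$\psi(h,y)=r\exp\big(h'\Omega h/(2r^2)\big)\sin(h'y/r).$$
The exponential factor is bounded, and $\mathbb E\psi(h,e+d)=r\sin(h'd/r)$. Now use $|t-\sin t|\le t^2/2$.

(ii) Assume $\Phi>0$. Take the set $\{y:\cos(Ny_1)\ge\cos t\}$, with $t\in[0,\pi]$ chosen so that it has probability $D/\Phi$ under $e$. This $t$ is continuous in $D$. The indicator has a cosine series with coefficients $|a_j|\le1$, so
$$\mathbb P(e+d\in\mathcal S_\Phi(D))=\sum_{j\ge0}a_j\exp(-j^2N^2\Omega_{11}/2)\cos(jNd_1).$$
This differs from its value at $d=0$ by at most $|d|^2\sum_jj^2N^2\exp(-j^2N^2\Omega_{11}/2)$. Take $N$ large. ∎

### 4.2 Debt rules

Put $\Gamma_i=\sum_{l=0}^{i-1}A^lWA'^l$ and
$$\Phi_k=\sum_{j=k+2}^n\operatorname{tr}(K_j'H_jK_j\Gamma_{j-k-1}).$$
By (2), this is R's excess cost from receiving nothing after time $k+1$.

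A *debt rule* is specified by an initial debt $D_1(x_1)$, a stopping time $\tau\le n-1$ of the state sequence, and requests $a_k(x_{1:k})$ for $k<\tau$. Set $a_\tau=-K_\tau x_\tau$. For $k\le\tau$ put
$$b_k=a_k+K_kx_k,\qquad\tilde w_k=x_{k+1}-Ax_k-Ba_k.$$
For $k<\tau$, update the debt by
$$D_{k+1}=D_k-|b_k|^2_{H_k}-\psi(2H_kb_k,\ B^\dagger\tilde w_k).$$
The sensor sends $y_k=x_k$ for $k\le\tau+1$. If $B^\dagger\tilde w_\tau\in\mathcal S_{\Phi_\tau}(D_\tau)$, she sends $0$ thereafter. Otherwise she continues to send $x_k$.

Call the rule *admissible* if the debts are bounded and $0\le D_\tau\le\Phi_\tau$ on every state path.

R can compute the requests and $\tau$ from his signals. He *obeys* if $u_k=a_k$ for $k\le\tau$ and $u_k=-K_k\mathbb E[x_k\mid y_{1:k}]$ for $k>\tau$.

**Lemma 2.** Obedience is the unique best response to an admissible debt rule. Its cost is $J^*+\mathbb ED_1$.

*Proof.* Take any strategy, and let $d_k$ be $u_k$ minus the obedient action. For $k\le\tau$ we have $B^\dagger\tilde w_k=B^\dagger w_k+d_k$.

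For $k<\tau$, Lemma 1(i) gives
$$|u_k+K_kx_k|^2_{H_k}=|b_k|_{H_k}^2+2b_k'H_kd_k+|d_k|^2_{H_k}\ge\mathbb E_k(D_k-D_{k+1})+\tfrac\nu2|d_k|^2.$$

For $k>\tau$, the estimation error has covariance $\Gamma_{k-\tau-1}$ in a blackout and is zero otherwise, whatever controls are used. Hence, by Lemma 1(ii),
$$\mathbb E_\tau\sum_{k\ge\tau}|u_k+K_kx_k|^2_{H_k}=\Phi_\tau\mathbb P_\tau(\text{blackout})+\mathbb E_\tau\sum_{k\ge\tau}|d_k|^2_{H_k}\ge D_\tau+\tfrac\nu2\,\mathbb E_\tau\sum_{k\ge\tau}|d_k|^2.$$

Summing in (2) gives $J_R\ge J^*+\mathbb ED_1+\frac\nu2\mathbb E\sum_k|d_k|^2$. All the inequalities are equalities when $d\equiv0$. ∎

### 4.3 Choosing the requests

Put $M_k=cm_k-\sum_{j=k}^n\operatorname{tr}(P_{j+1}W)$. We claim that
$$\mu m_k\le M_k\le cm_k,\qquad|M_k-M_{k+1}|\le c,\qquad M_k\le\Phi_k+C.\tag{7}$$
The first two statements follow from $\operatorname{tr}(P_jW)\le c_R(K_R)$.

For the third, start at $x_k=0$ and reveal nothing after $x_{k+1}$. R's optimal remaining cost is $\sum_{j=k}^n\operatorname{tr}(P_{j+1}W)+\Phi_k$. Since $x_{k+1+i}$ has conditional covariance $\Gamma_i$, this cost is at least $\sum_{i=1}^{n-k}\operatorname{tr}(Q_R\Gamma_i)$. The summands increase to $c_0\ge c$, geometrically if $c_0<\infty$. The sum is therefore at least $cm_k-C$, which proves (7).

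Define the amount by which repayment is ahead of schedule:
$$z_k=|x_k|^2_{P-P_k}+M_k-D_k .$$
For $k<\tau$, write the request as $a_k=-Kx_k+\delta_k$. Under obedience this agrees with our earlier notation. Subtracting (1) from (3) gives
$$\Delta_k:=z_{k+1}-z_k=g(x_k,\delta_k)+\zeta_k,$$
where
$$\zeta_k=2(Ax_k+Ba_k)'(P-P_{k+1})\tilde w_k+|\tilde w_k|^2_{P-P_{k+1}}-\operatorname{tr}((P-P_{k+1})W)+\psi(2H_kb_k,B^\dagger\tilde w_k).$$
Thus
$$|\zeta_k|\le C\big((|x_k|+|\delta_k|)|\tilde w_k|+|\tilde w_k|^2+1\big).\tag{8}$$
Under obedience, $\tilde w_k=w_k$ and $\mathbb E_k\zeta_k=0$.

We now fix a small $\varepsilon>0$ and then take $n$ large. In the rest of this section, $C$ and $\kappa$ do not depend on $\varepsilon$, while $O(\cdot)$ may.

Let $L=C_0\varepsilon^{-2}\log n$, with $C_0$ chosen so that
$$\mathbb P\big(\max(|x_1|^2,|w_1|^2,\dots,|w_n|^2)>\varepsilon^2L\big)\le n^{-4}.$$
Call step $k$ *good* if $|\tilde w_k|^2\le\varepsilon^2L$, and *bad* otherwise. Put
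$$\alpha_k=\frac1{\varepsilon z_k}+\frac{\varepsilon L^2}{z_k^2},\qquad\beta_k=\frac{z_k}{\varepsilon m_k},\qquad
\theta_k=\begin{cases}\alpha_k-\beta_k,&z_k\ge L,\\ \sqrt{\varepsilon L},&z_k<L.\end{cases}$$

**The rule.** If $|x_1|^2>\varepsilon^2L$, set $\tau=1$ and $D_1=0$. Otherwise:

- Choose $D_1$ so that $z_1=L$.
- For $k<\tau$, take $\delta_k=\theta_k\,Gx_k/|Gx_k|$, using a fixed unit vector as the direction if $Gx_k=0$.
- Let $\tau$ be the first $k\ge2$ such that step $k-1$ is bad or $\beta_k>\varepsilon/2$.

The term $\alpha_k$ keeps the debt below the cost of a blackout. The term $\beta_k$ keeps it from being repaid too early.

**Lemma 3.** The rule is admissible, and $D_\tau\le cm_\tau$. On every state path, for $k<\tau$,
$$z_k\ge L/2,\qquad m_k\ge L/\varepsilon^2,\qquad\alpha_k\le5\varepsilon,\qquad|x_k|^2+|\delta_k|^2\le C\varepsilon L.\tag{9}$$
If step $k$ is good, then $|\Delta_k|\le C\varepsilon L$. If also $z_k<L$, then $\Delta_k\ge\nu\varepsilon L/2$.

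*Proof.* We use induction on $k$, starting from $z_1=L$. Suppose $k<\tau$ and $z_k\ge L/2$. Then $\beta_k\le\varepsilon/2$ gives $m_k\ge L/\varepsilon^2$. Also $\alpha_k\le5\varepsilon$, so $\theta_k^2\le\varepsilon L$. All earlier steps were good and $A_K$ is stable, so $|x_k|^2\le C\varepsilon L$.

On a good step, (8) gives $|\zeta_k|\le C\varepsilon^{3/2}L$. Also $|g(x_k,\delta_k)|\le C\varepsilon L$, and $g(x_k,\delta_k)\ge\nu\varepsilon L$ when $z_k<L$. For small $\varepsilon$, this proves the claims about $\Delta_k$ and gives $z_{k+1}\ge L/2$. The induction is complete, and the bound on $m_k$ forces $\tau\le n-1$.

Whether or not step $k$ is good, Lemma 1(i) gives $|D_{k+1}-D_k|\le C\varepsilon L$. Hence $|D_{k+1}-M_{k+1}+z_k|\le C\varepsilon L$, so
$$-2z_k\le D_{k+1}-M_{k+1}\le-L/4.$$
Since $2z_k\le\varepsilon^2m_k\le\mu m_{k+1}$, (7) gives $0\le D_{k+1}\le\min(\Phi_{k+1},cm_{k+1})$. ∎

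### 4.4 Steering costs only a logarithm

By Lemma 2, we may now assume obedience. Put $q_k=(\alpha_k+\beta_k)^2$, so that $q_k\le36\varepsilon^2$ for $k<\tau$. Define
$$\mathcal Q=\mathbb E\sum_{k<\tau}q_k,\qquad\mathcal R=\mathbb E\sum_{k<\tau}\theta_k^2\,\mathbf 1\{z_k<L\}.$$

**Lemma 4.** $\mathcal Q+\mathcal R+\mathbb Em_\tau=O(\log n)$.

*Proof.* **Step 1: a potential.** Let
$$U_m(z)=\frac1\varepsilon\Big(\frac{z^2}{2m}-\log z\Big)+\frac{\varepsilon L^2}z .$$
At $(m_k,z_k)$ we have
$$U'=\beta_k-\alpha_k,\qquad U''\le\frac{2(\alpha_k+\beta_k)}{z_k}\le2\varepsilon q_k,\qquad U_{m-1}-U_m\le\varepsilon q_k .$$
On a good step $k<\tau$, the ratios $z_{k+1}/z_k$, $m_{k+1}/m_k$ and $q_{k+1}/q_k$ all lie in $[1-C\varepsilon,1+C\varepsilon]$.

Let $I_k=U_{m_{k+1}}(z_{k+1})-U_{m_k}(z_k)$ on good steps, and $I_k=0$ on bad steps. On a good step, Taylor's formula gives
$$I_k\le-(\alpha_k-\beta_k)\Delta_k+C\frac{\alpha_k+\beta_k}{z_k}\Delta_k^2+C\varepsilon q_k.\tag{10}$$

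**Step 2: its drift.** Suppose first that $z_k<L$. Then $\alpha_k-\beta_k\ge\varepsilon/2$, so (10) and Lemma 3 give $I_k\le-\nu\varepsilon^2L/4+C\varepsilon^3L$ on a good step. Since $\theta_k^2=\varepsilon L$ and $q_k\le1$, it follows that
$$\mathbb E_kI_k\le-q_k-\nu\varepsilon\theta_k^2/32.$$

Suppose next that $z_k\ge L$. Then $|\theta_k|\le5\varepsilon$ and $\mathbb E_k\Delta_k^2\le C(1+|x_k|^2)$. By Cauchy–Schwarz, deleting the bad event changes $\mathbb E_k\Delta_k$ by at most $1/n$. Also
$$\theta_k\,g(x_k,\delta_k)\ge2\theta_k^2|Gx_k|-C|\theta_k|^3 .$$
So (10) gives
$$\mathbb E_kI_k\le-2\theta_k^2|Gx_k|+C\varepsilon q_k(1+|x_k|^2)+1/n.$$
In this case we also have $q_k\le2\theta_k^2+8\min(\alpha_k,\beta_k)^2$.

Put $s_k=\min(1,|Gx_k|)$. In both cases,
$$\mathbb E_kI_k\le-q_ks_k+C\varepsilon q_k(1+|x_k|^2)-\frac{\nu\varepsilon}{32}\theta_k^2\mathbf 1\{z_k<L\}+8\min(\alpha_k,\beta_k)^2+\frac1n.\tag{11}$$

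**Step 3: summing the terms.** Apply $\min(a,b)\le(ab)^{1/2}$ to the first summand of $\alpha_k$ and $\min(a,b)\le(ab^2)^{1/3}$ to the second. This gives
$$\min(\alpha_k,\beta_k)\le(\varepsilon^2m_k)^{-1/2}+\big(L^2/(\varepsilon m_k^2)\big)^{1/3}.$$
Since $L\le m_k\le n$, the last two terms of (11) sum to $O(\log n)$.

Because $G\ne0$ and $W\succ0$, we have $\inf_y\mathbb E\min(1,|y+Gw_k|)>0$. Thus $\mathbb E_ks_{k+1}\ge2\kappa$. Also $q_{k+1}\ge q_k/2$ whenever $k+1<\tau$. Therefore
$$\mathbb E\sum_{k<\tau}q_ks_k\ge\tfrac12\,\mathbb E\sum_{k<\tau}q_ks_{k+1}-1\ge\kappa\mathcal Q-1.$$

Choose a norm with $|A_Kx+f|_*^2\le\rho|x|_*^2+C|f|^2$ for some $\rho<1$. The finite quantity $X=\mathbb E\sum_{k<\tau}q_k|x_k|_*^2$ satisfies
$$X\le C+(1+C\varepsilon)\Big(\rho X+C\,\mathbb E\sum_{k<\tau}q_k(1+\theta_k^2)\Big).$$
For small $\varepsilon$, this gives $X\le C(1+\mathcal Q+\varepsilon^2\mathcal R)$.

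Summing (11), we obtain
$$\mathbb E\sum_{k<\tau}I_k\le-(\kappa-C\varepsilon)\mathcal Q-\Big(\frac{\nu\varepsilon}{32}-C\varepsilon^3\Big)\mathcal R+O(\log n).\tag{12}$$
Both bracketed coefficients are positive for small $\varepsilon$.

**Step 4: telescoping.** When $\tau>1$, the sum $\sum_{k<\tau}I_k$ equals $U_m(z)-U_n(L)$ for some $m$ and some $z\in[L/2,n]$. Since $U_n(L)=O(\log n)$, the sum is always at least $-O(\log n)$.

Outside an event of probability $n^{-4}$, we have $\tau>1$ and every step is good. Then $(m,z)=(m_\tau,z_\tau)$ and $z_\tau>\varepsilon^2m_\tau/2$, so the sum is at least $\varepsilon^3m_\tau/8-O(\log n)$. Substituting into (12) proves the lemma. ∎

**End of the proof of Theorem 2(a).** The tracking error before $\tau$ is at most $\mathcal Q+\mathcal R$.

Given the history at $\tau$, R's expected remaining cost is at most
$$|x_\tau|^2_{P_\tau}+cm_\tau+D_\tau\le C(|x_\tau|^2+m_\tau).$$
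By (6), the tracking error from $\tau$ on is at most $C\,\mathbb E(|x_\tau|^2+m_\tau)$. By (9) and $\mathbb E\max_k|w_k|^2=O(\log n)$, we have $\mathbb E|x_\tau|^2=O(\log n)$. Lemma 4 now gives $\mathcal E=O(\log n)$.

Finally, $J_R=J^*+\mathbb ED_1=J^*+M_1+O(\log n)=cn+O(\log n)$. ∎

## 5. Proof of Theorem 2(b)–(d)

### 5.1 Part (b)

Let $\bar x_{k+1}=A_K\bar x_k+w_k$ with $\bar x_1=x_1$. Then $x_k=\bar x_k+\xi_k$, where $\xi_{k+1}=A_K\xi_k+B\delta_k$ and $\xi_1=0$.

R knows $\delta_k=u_k+y_k$, and hence $\xi_{k+1}$. So his information is $\mathcal Y_k=\sigma(K\bar x_{1:k})$ under every strategy. Strategies of finite cost correspond to square-integrable $\mathcal Y$-adapted processes $\delta$.

The cost $J_R$ is quadratic in $\delta$. Its quadratic part is the cost of the noiseless trajectory $\xi$, which is at least $\kappa\mathcal E$ by (6). By (5), its constant part is $cn+O(1)$, and its linear part is
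$$2\sum_k\mathbb E\,\delta_k'G\bar x_k-2\,\mathbb E\,\xi_{n+1}'(P-Q_R)\bar x_{n+1}.$$

Since $K$ is self-enforcing, for $j\le k$ we have
$$\operatorname{Cov}(G\bar x_k,K\bar x_j)=GA_K^{k-1}(\Sigma_1-\Sigma_K)(A_K')^{j-1}K'.$$
The Gaussian vector $G\bar x_k-GA_K^{k-1}(I-\Sigma_K\Sigma_1^{-1})x_1$ is therefore independent of $\mathcal Y_k$. Hence $\mathbb E[G\bar x_k\mid\mathcal Y_k]$ decays geometrically in $L^2$, and the linear part has absolute value at most $C\sqrt{\mathcal E}$.

The strongly convex functional $J_R$ thus has a unique minimizer, and at this minimizer $\mathcal E=O(1)$ and $J_R=cn+O(1)$. ∎

### 5.2 A deviation that R can always compute

Now suppose $K$ is not self-enforcing, and fix any outcome. Let $x^s_{k+1}=A_Kx_k^s+w_k$, with an independent start $x_1^s\sim N(0,\Sigma_K)$. Stability of $A_K$ gives
$$\sum_{k=1}^{n+1}\mathbb E|x_k-x_k^s|^2\le C(1+\mathcal E).\tag{13}$$

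Choose $j$ with $GA_K^j\Sigma_KK'\ne0$. Then there is a matrix $F$ with
$$\mathbb E[Gx_k^s\mid Kx^s_{k-j}]=FKx^s_{k-j}\not\equiv0 .$$
Let $\chi(y)=y/\max(1,|y|)$, which is bounded and 1-Lipschitz. Put $f_k=\chi(Fu_{k-j})$ for $k>j$, and $f_k=0$ otherwise. R can compute $f_k$ under any rule.

Put $Y_k=FKx^s_{k-j}$. By stationarity,
$$\mathbb E\,\chi(-Y_k)'Gx_k^s=-\mathbb E\min(|Y_k|,|Y_k|^2)=:-\kappa_1<0 .$$
Replacing $\chi(-Y_k)$ by $f_k$ and $x_k^s$ by $x_k$ changes this expectation by at most
$$C\big(\|\delta_{k-j}\|_2+\|x_{k-j}-x^s_{k-j}\|_2+\|x_k-x_k^s\|_2\big).$$
For deterministic weights $t_k\ge0$ that vanish for $k\le j$, Cauchy–Schwarz and (13) now give
$$\sum_kt_k\,\mathbb Ef_k'Gx_k\le-\kappa_1\sum_kt_k+C\Big((1+\mathcal E)\sum_kt_k^2\Big)^{1/2}.\tag{14}$$

### 5.3 Part (c)

Under a linear rule, R can subtract from his signals the effect of any change in his past controls. He can therefore still compute the original $u_k$ and $f_k$ after deviating.

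Let $\varphi_{k+1}=A_K\varphi_k+Bf_k$ with $\varphi_1=0$; this process is bounded. For any real $t$, R can play $u_k+t(f_k-K\varphi_k)$. This replaces $(x_k,\delta_k)$ by $(x_k+t\varphi_k,\ \delta_k+tf_k)$.

At a best response, the derivative of (5) at $t=0$ vanishes. Using (14) with $t_k=1$ for $k>j$,
$$0=\sum_k\mathbb E\big[f_k'Gx_k+\delta_k'(G\varphi_k+Hf_k)\big]-\mathbb E\,\varphi_{n+1}'(P-Q_R)x_{n+1}\le-\kappa_1(n-j)+C\sqrt{n(1+\mathcal E)}.$$
Hence $\mathcal E\ge\kappa n$. ∎

### 5.4 Part (d)

Let $A$ be stable and let $(\eta,\gamma)$ be any outcome. We may assume $\mathcal E\le\log n$.

Regard $a_k=\gamma_k(y_{1:k})$, $\delta_k=a_k+Kx_k$ and $f_k=\chi(Fa_{k-j})$ as fixed functions of $(\omega,x_{1:k})$. Put $t_k=1/m_k$ if $k>j$ and $m_k\ge\sqrt n$, and $t_k=0$ otherwise. Then
$$\sum_kt_k=\tfrac12\log n+O(1),\qquad\sum_{i<k}t_i^2\le C\min(m_k^{-1},n^{-1/2}).$$
Let $d_k=t_kf_k$. Let $\sigma$ be the first $k$ with $|a_k|>n^2$, or $n+1$ if there is none.

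Consider the strategy $\gamma'$ that plays $a_k+d_k$ for $k<\sigma$ and $0$ afterwards. Write $\mathbb E'$ for expectation under $\gamma'$, and keep $\mathbb E$ for $\gamma$.

**The cutoff is cheap.** Chebyshev's inequality gives $\mathbb P(\sigma\le n)\le Cn^{-3}$. With (13) and Cauchy–Schwarz,
$$\mathbb E\Big[m_\sigma+\sum_{k=\sigma}^{n+1}|x_k|^2\Big]\le C(1+\mathcal E).\tag{15}$$
In (5), use $g\ge2\delta'Gx$ before $\sigma$ and $g\ge-C|x|^2$ afterwards. This gives
$$J_R(\gamma)\ge cn+2\,\mathbb E\sum_{k<\sigma}\delta_k'Gx_k-C(1+\mathcal E).\tag{16}$$
Since $A$ is stable, zero control from $\sigma$ on costs at most $C(|x_\sigma|^2+m_\sigma)$ in conditional expectation. So (4) gives
$$J_R(\gamma')\le cn+\mathbb E'\sum_{k<\sigma}g(x_k,\delta_k+d_k)+C\,\mathbb E'(1+|x_\sigma|^2+m_\sigma).\tag{17}$$

**Change of measure.** On $\{k\le\sigma\}$, the law of $(\omega,x_{1:k})$ under $\gamma'$ has density
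$$\Lambda_k=\exp\sum_{i<k}\Big((Bd_i)'W^{-1}w_i-\tfrac12|Bd_i|^2_{W^{-1}}\Big)$$
with respect to its law under $\gamma$. Since $|d_i|\le t_i$, the martingale in the exponent is sub-Gaussian with variance proxy $C\sum_{i<k}t_i^2$. Using $|\Lambda-1|\le|\log\Lambda|(1+\Lambda)$, we get, for every $q<\infty$,
$$\|\Lambda_k-1\|_q\le C_q\min(m_k^{-1/2},n^{-1/4}).\tag{18}$$
In particular, $\mathbb P(\Lambda_k>2)$ decays faster than every power of $n$.

Before $\sigma$ the controls are bounded by $n^2$, and $A$ is stable. Hence every integrand in (16) and (17) has $L^4$ norm $O(n^4)$ under $\gamma$. By Hölder's inequality, the events $\{\Lambda_k>2\}$ contribute $O(1)$ in total, under either law. Together with (15), this shows
$$\mathbb E'\Big[\sum_{k<\sigma}|\delta_k+d_k|^2+|x_\sigma|^2+m_\sigma\Big]\le C(1+\mathcal E).$$

Since $\gamma$ is a best response, subtracting (16) from (17) gives
$$0\le\sum_k\mathbb E\big[(\Lambda_k-1)\delta_k'Gx_k;\ k<\sigma\big]+\sum_k\mathbb E\big[\Lambda_kd_k'Gx_k;\ k<\sigma\big]+C(1+\mathcal E).\tag{19}$$

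In the first sum, discard the events $\{\Lambda_k>2\}$ and split $x_k=x_k^s+(x_k-x_k^s)$. By (13) and (18), this sum is at most
$$C+C\sum_k\|\delta_k\|_2\big(\|\Lambda_k-1\|_4+\|x_k-x_k^s\|_2\big)\le C\sqrt{\mathcal E\log n}+C(1+\mathcal E).$$

In the second sum, replacing $\Lambda_k\mathbf 1\{k<\sigma\}$ by $1$ costs at most $Cn^{-1/4}(\log n)^{3/2}$. By (14), this sum is at most $-\frac{\kappa_1}2\log n+C$.

So (19) reads
$$\tfrac{\kappa_1}2\log n\le C\sqrt{\mathcal E\log n}+C(1+\mathcal E),$$
which forces $\mathcal E\ge\kappa\log n$. ∎

## 6. Proof of Theorem 1

Take $K=K_*$ and $\lambda=\lambda_*$. Let $K_k^\lambda$ be the finite-horizon gains for the weights defining $K^\lambda$.

**Lower bounds.** Identity (2) for these weights, with geometric convergence of the Riccati recursion, gives
$$J_S+\lambda J_R\ge n(v+\lambda c_R(K))-C+\kappa\sum_k\mathbb E|u_k+K_k^\lambda x_k|^2.$$

Put $E_k=1+\sum_{i\le k}\mathbb E|\delta_i|^2$. Since $\mathbb E|x_k|^2\le CE_{k-1}$,
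$$E_k\le(1+C\|K-K_k^\lambda\|^2)E_{k-1}+2\,\mathbb E|u_k+K_k^\lambda x_k|^2.$$
Because $\sum_k\|K-K_k^\lambda\|^2\le C$, it follows that $\mathcal E\le C+C\sum_k\mathbb E|u_k+K_k^\lambda x_k|^2$.

If $\lambda>0$, then $A$ is stable and $c_R(K)=c_0$. A best response does at least as well as $u\equiv0$, so $J_R\le nc_R(K)+C$. Hence, whether or not $\lambda=0$, every outcome satisfies
$$J_S\ge nv-C+\kappa\mathcal E.$$
With Theorem 2(c) and (d), this proves all the lower bounds.

**Upper bounds.** Apply (5) to the same weights. The corresponding matrix $G$ vanishes because $K$ is optimal for them. Hence
$$J_S+\lambda J_R\le n(v+\lambda c_R(K))+C(1+\mathcal E).$$
Substituting the estimates for $\mathcal E$ and $J_R$ from Theorem 2(a) and (b) completes parts 1–3.

**Genericity.** Suppose $K_*$ is self-enforcing.

*Case $\lambda_*=0$.* Here $K=K^0$ does not depend on $(Q_R,R_R)$. Averaging (3) in the stationary regime of the gain $tK$ gives
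$$\tfrac d{dt}c_R(tK)\big|_{t=1}=-2\operatorname{tr}(G\Sigma_KK')=0 .$$
With $\dot\Sigma=\frac d{dt}\Sigma_{tK}|_{t=1}$, this says
$$\operatorname{tr}(Q_R\dot\Sigma)+\operatorname{tr}\big(R_RK(2\Sigma_K+\dot\Sigma)K'\big)=0.$$
This linear equation in $(Q_R,R_R)$ is nontrivial. Either $\dot\Sigma\ne0$, or the coefficient of $R_R$ is $2K\Sigma_KK'\ne0$.

*Case $\lambda_*>0$.* By Theorem 2(b), the best response to $y_k=K_*x_k$ costs $nc_0+O(1)$. So does $u\equiv0$. Strong convexity of $J_R$ in $u$ then gives $\mathbb E\sum_k|u_k|^2=O(1)$ for the best response. Since $\mathcal E=O(1)$ and $W\succ0$, this forces $K_*=0$.

Let $\mathcal L(Q)=\sum_jA'^jQA^j$, a linear bijection of the symmetric matrices. Since $A$ is invertible, $K_*=0$ implies $B'\mathcal L(Q_S+\lambda_*Q_R)=0$. For $p=1$, this gives $Q_R=0$, contradicting $K_R\ne0$. For $p\ge2$, the map $Q\mapsto B'\mathcal L(Q)$ has rank at least $2$. Requiring $B'\mathcal L(Q_R)$ to be a multiple of $B'\mathcal L(Q_S)$ therefore confines $Q_R$ to a proper subspace. ∎

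## 7. Proof of Theorem 3

Take $K=K^0$, $T=\sqrt n\log n$ and $\ell=\lceil(\log n)^{3/2}\rceil$. Put $e_i=B^\dagger w_i$. The sensor computes
$$Z_k=\sum_{i<k}\big(|B^\dagger(x_{i+1}-A_Kx_i)|^2-\operatorname{tr}\Omega\big)=\sum_{i<k}\big(|e_i+\delta_i|^2-\operatorname{tr}\Omega\big).$$
An alarm rings at the first $k\le n-\ell$ with $Z_k>T$, if there is one. She sends $0$ during the following $\ell$ stages, and $x_k$ at all other times. This rule does not involve $(Q_R,R_R)$.

Call a probability *negligible* if it decays faster than every power of $n$.

**Near-best responses rarely trigger the alarm.** If R plays $u_k=-Ky_k$, Bernstein's inequality bounds the alarm probability by $n\exp(-\kappa\log^2n)$. Under this strategy, $\delta_k=0$ outside the blackout and $\|x_k\|_4\le\exp(C\ell)$. By (5) and Cauchy–Schwarz, it costs at most $cn+O(1)$. Any strategy within $1$ of optimal therefore has
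$$J_R\le cn+O(1).\tag{20}$$
An alarm makes R's conditional expected cost at least $\operatorname{tr}(Q_R\Gamma_\ell)$. By detectability, this is at least $\kappa\rho(A)^{2\ell}$. So, under (20), the alarm probability is negligible.

**They therefore deviate little.** For $s=1/(4\|\Omega\|)$, the process
$$\exp\Big(-s\sum_{i\le k}\big(2\delta_i'e_i+\tfrac12|\delta_i|^2\big)\Big)$$
is a supermartingale. Its maximal inequality and Bernstein's inequality show that, outside a negligible event,
$$Z_{k+1}\ge\tfrac12\sum_{i\le k}|\delta_i|^2-T\qquad\text{for all }k\le n.$$
Let $\sigma$ be the first $k$ with $\sum_{i\le k}|\delta_i|^2>4T$, capped at $n-\ell$. If $\sigma<n-\ell$, the last display forces an alarm. Hence $\mathbb P(\sigma<n-\ell)$ is negligible, and $\mathbb Em_\sigma=O(\ell)$.

**Costs.** We have $\sum_{k<\sigma}|\delta_k|^2\le4T$. It follows that $\mathbb E\sum_{k<\sigma}|x_k|^2=O(n)$ and $\mathbb E|x_\sigma|^2=O(T)$.

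Apply (4) to each player's weights. Player $i$'s expected cost before $\sigma$ is $nc_i(K)+O(\sqrt{nT})$. By (20), R's expected cost from $\sigma$ on is $O(\sqrt{nT})$. By (6), so is S's. Thus $J_S\le nc_S(K^0)+O(\sqrt{nT})$. ∎

## 8. A two-stage counterexample

Let $n=2$, $A=B=W=Q_S=Q_R=R_R=1$ and $R_S=\frac12$. Then $K_1=\frac35$, $H_1=\frac52$, $K_2=\frac12$ and $H_2=2$.

Write $\hat x_k=\mathbb E[x_k\mid y_{1:k}]$. Every best response has $u_2=-\hat x_2/2$, so
$$J_S=1+\tfrac{11}8\,\mathbb Ex_2^2+\tfrac12\,\mathbb Eu_1^2+\tfrac58\,\mathbb E(x_2-\hat x_2)^2.\tag{21}$$

Under a linear rule, estimation errors do not depend on the controls. By (2), $u_1=-\frac35\hat x_1$, and (21) gives $J_S\ge\frac25\Sigma_1$.

Now consider the rule
$$y_1=x_1,\qquad y_2=\min\big\{0,\ \operatorname{sgn}(x_1)(x_2-\tfrac25x_1)\big\}.$$
Write $u_1=-\frac35x_1-d\operatorname{sgn}x_1$. By (2), R chooses $d$ to minimize $\frac52d^2+\frac12r(d)$, where
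$$r(d)=\mathbb E\operatorname{Var}\big(w\mid\min(w,d)\big),\qquad w\sim N(0,1).$$
We have $0\le r\le1$. With $\phi$ the standard normal density,
$$r'(d)=-\phi(d)\big(\mathbb E[w\mid w>d]-d\big)^2<0 .$$
The minimizers therefore form a nonempty compact subset of $(0,1)$ that does not depend on $x_1$. Let $d_*>0$ be the least of them.

By (21), every best response gives
$$J_S\le\tfrac25\Sigma_1-\tfrac12d_*\,\mathbb E|x_1|+5 .$$
For large $\Sigma_1$, this beats every linear rule.

## 9. What remains open

We have not found the exact optimal rule for a fixed $n$, or the constant in front of $\log n$. The logarithmic lower bound is proved only for stable $A$. For other plants, Theorem 1 gives the exact rate $v$ and places $V_n-nv$ between $-C$ and $C\log n$. As in [1], the sensor observes the state without noise; the noisy case is not treated.
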